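\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
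\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title[Weakly noetherian twisted commutative algebras]{Weakly noetherian twisted commutative algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field of positive characteristic, we construct a twisted commutative algebra which satisfies the ascending chain condition on ideals but has a non-noetherian finitely generated module. This settles a question of Nagpal--Sam--Snowden in positive characteristic, and we obtain the same answer for $\GL$-algebras. For any given $d$, the example can be chosen so that all finitely generated modules with generators in degrees at most $d$ are noetherian.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Over a commutative ring, the ascending chain condition passes from ideals to finitely generated modules, because the latter are quotients of sums of copies of the ring. This argument breaks down for a twisted commutative algebra (tca) $A$, which has a different free module $A\gen{d}$ for each degree $d$ of the generator. Sam and Snowden \cite{SS12} therefore distinguish two notions: $A$ is \textit{weakly noetherian} if its ideals satisfy the ascending chain condition, and \textit{noetherian} if all finitely generated $A$-modules are noetherian. It is the second notion that drives the applications to syzygies and representation stability \cite{Sno,CEFN}. It holds for tca's finitely generated in degree one \cite{Sno,CEFN,SS17} and, in characteristic zero, for some generated in degree two \cite{NSS}. In the other direction, Ganapathy found non-noetherian $\GL$-algebras, first in characteristic two \cite{Gan24} and then in all positive characteristics \cite{Gan25}. His algebras already fail the chain condition on ideals, so they do not separate the two notions. Nagpal, Sam and Snowden raised the problem of comparing them \cite[Remark~2.1]{NSS}:

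\begin{question}\label{ques:main}
Is every weakly noetherian tca noetherian?
\end{question}

They work over $\mathbf{C}$, and point out that tca's come in two versions in positive characteristic, one built from symmetric groups and one from polynomial representations \cite[\S1.6]{NSS}. We reserve ``tca'' for the first and say ``$\GL$-algebra'' for the second. We answer Question~\ref{ques:main} for both versions in every positive characteristic. We make no claim about characteristic zero.

Fix a field $k$ of characteristic $p>0$ and a power $q=p^r\geq 3$. Let $V$ be the standard representation of $\SL_2$, with basis $x,y$. The invariant tensors $C(S)=(V^{\otimes S})^{\SL_2}$, for finite sets $S$, form a tca $C$. Let $E^{(j)}$ be the operator sending a word in $x$ and $y$ to the sum of all words obtained by changing exactly $j$ of its $y$'s to $x$'s. Put
\[
J(S)=C(S)\cap E^{(q-1)}V^{\otimes S},\qquad A=k\oplus J.
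\]
Then $J$ is an ideal of $C$, and $A$ is a subalgebra. We determine exactly which of its free modules are noetherian.

\begin{theorem}\label{thm:threshold}
The $A$-module $A\gen{d}$ is noetherian if and only if $d<q$.
\end{theorem}

The cases $d=0$ and $d=q$ answer the question. They also show that weak noetherianity is not preserved by adjoining a variable. Write $P$ for the free tca on one generator of degree one, whose modules are $\mathbf{FI}$-modules.

\begin{theorem}\label{thm:main}
The tca $A$ is finitely generated and weakly noetherian, but it is not noetherian. Moreover, there is a weakly noetherian tca $B$ over $k$ such that $B\otimes P$ is not weakly noetherian.
\end{theorem}

Since $q$ can be arbitrarily large, no finite list of degrees $d$ suffices to test noetherianity, even with $k$ fixed. Theorem~\ref{thm:main} also shows that a finitely generated tca over $k$ need not be noetherian; compare \cite[\S3.5(3)]{Gan25}. Our last result concerns commutative algebras with a polynomial action of $\GL=\GL(W)$, where $W=k^\infty$.

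\begin{theorem}\label{thm:gl}
Assume $k$ is infinite. There is a finitely generated $\GL$-algebra $\bA$ whose $\GL$-stable ideals satisfy the ascending chain condition, and for which the module $\bA\otimes W^{\otimes q}$ is not noetherian.
\end{theorem}

The construction is modelled on the classical non-noetherian ring $k+x\,k[x,y]$, which is not finitely generated. The algebra $A$ behaves better because $J$ agrees with $J^2$ in large degrees, although $C/J$ is infinite dimensional. Ideals of $A$ do not detect $C/J$, but modules with enough marked points do. The ideal $J$ comes from the tensor ideals of tilting modules for $\SL_2$ studied by Coulembier \cite[\S5.3]{Cou} and Benson--Etingof--Ostrik \cite{BEO}; we prove the few facts about it that we use. The strategy of moving an infinitely generated object inside a finitely generated one appears in \cite{Gan25}, where the Frobenius map does the moving. Here that role is played by multiplication by an element of $J$.

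Notation and the noetherianity of $C$ are in \S\ref{s:prelim}, and the three theorems are proved in \S\ref{s:proofs}.

\section{Recollections}\label{s:prelim}

A tca is a functor $R$ from finite sets and bijections to $k$-vector spaces, with natural products $R(S)\otimes R(T)\to R(S\sqcup T)$ that are associative, commutative and unital. Modules are defined in the same way. An \textit{element} of a module $M$ is a vector in some $M(S)$; its \textit{labels} are the members of $S$, and its \textit{degree} is $|S|$. Submodules are closed under relabelling, and $f^{s\to a}$ denotes $f$ with the label $s$ renamed $a$. All spaces $M(S)$ below are finite dimensional. Thus, if $R(\emptyset)=k$, then $M$ is finitely generated if and only if $M/R_+M$ vanishes in large degrees.

Put $[d]=\{1,\ldots,d\}$. For a module $M$ we define modules $M\gen{d}$ and $\Sigma^dM$ by
\[
M\gen{d}(S)=\bigoplus_{\iota\colon[d]\hookrightarrow S}M(S\setminus\im\iota),
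\qquad
(\Sigma^dM)(S)=M(S\sqcup\{*_1,\ldots,*_d\}).
\]
We write $\delta_\iota f$ for the element $f$ of the summand indexed by $\iota$. The functor $M\mapsto M\gen{d}$ is exact and faithful, and $M\gen{d}\gen{d'}=M\gen{d+d'}$. A finitely generated $R$-module with generators in degrees $\le d$ is a quotient of a finite sum of modules $R\gen{j}$ with $j\leq d$.

Let $G=\SL_2$, regarded as a group scheme over $k$. For distinct labels $a,b$, put $\omega_{ab}=x_ay_b-y_ax_b$. Let $\epsilon_{ab}$ be the contraction of the factors $a$ and $b$ with the alternating form satisfying $\epsilon(x,y)=1$. For $f\in V^{\otimes S}$, a check on basis vectors gives
\begin{align}
\omega_{ab}f&=\omega_{sb}f^{s\to a}-\omega_{sa}f^{s\to b} &&(s\in S,\ a,b\notin S),\label{eq:plucker}\\
f-(a\;b)f&=\omega_{ab}\,\epsilon_{ab}(f) &&(a,b\in S).\label{eq:contract}
\end{align}
By the first fundamental theorem \cite{DCP}, the space $C(S)$ is spanned by the products $\omega_{a_1b_1}\cdots\omega_{a_mb_m}$ indexed by perfect matchings of $S$. If $S$ is ordered, the Pl\"ucker relation \eqref{eq:plucker} shows that noncrossing matchings suffice. The notation $\omega^mf$ means the product of $f$ with $m$ factors $\omega_{ab}$ on $2m$ new labels. For an element $f$ of a $C$-module, $Cf$ is the submodule it generates and $Jf=J\cdot Cf$.

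We regard $C\gen{d}(S)$ as a subspace of $(V\oplus k^d)^{\otimes S}$. The basis vectors of $k^d$ are called \textit{marks}, and $\delta_\iota f$ is the tensor $f$ with the $l$-th mark placed at the label $\iota(l)$. Multiplication by $C$ is then the tensor product.

The following is an application of the Gr\"obner method of \cite{SS17}.

\begin{proposition}\label{prop:C}
The $C$-module $C\gen{d}$ is noetherian for every $d$.
\end{proposition}

\begin{proof}
An element of $C\gen{d}([n])$ is a linear combination of words of length $n$ in $x$, $y$ and the marks. Order these words lexicographically, with $x>y$, and call the largest word occurring in a nonzero element its \textit{leading word}. A word is \textit{balanced} if each mark occurs once and the remaining letters form a well-bracketed string, with $x$ opening and $y$ closing.

The leading word of a noncrossing product with marks has $x$ at the left end of each arc and $y$ at the right end. These words are balanced and pairwise distinct, so every leading word is balanced. If $f$ is relabelled in an order-preserving way and multiplied by $\omega_{ab}$ with $a<b$, then its leading word acquires an $x$ in position $a$ and a $y$ in position $b$. Hence the set of leading words of a submodule is closed under inserting an $x$ and a later $y$.

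A balanced word determines a plane rooted tree. There is a root, a vertex for each matched pair $x\cdots y$, and a leaf for each mark, arranged according to nesting. Give the root and each mark a colour of its own, and give all other vertices one further colour. By Kruskal's theorem \cite{Kru}, in any infinite sequence of such trees some tree injects into a later one, preserving colours and both preserving and reflecting the ancestor and left-to-right relations. The vertices outside the image are matched pairs, and deleting them from the later word leaves the earlier one. So balanced words are well-quasi-ordered by insertion of pairs.

The leading words of a submodule therefore have finitely many minimal members. Elements with these leading words generate the submodule, by induction on the leading word in each degree.
\end{proof}

On any $G$-module, $E^{(j)}$ denotes the coefficient of $t^j$ in the action of the unipotent matrix $x\mapsto x$, $y\mapsto y+tx$. This agrees with the definition in \S\ref{s:intro}. The operator raises weights by $2j$, kills invariants if $j>0$, and acts on a tensor product as $\sum_iE^{(i)}\otimes E^{(j-i)}$. The Steinberg module $\St=\Sym^{q-1}V$ is simple and self-dual, and is the Weyl module of highest weight $q-1$ \cite[II.3.18]{Jan}.

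\begin{defn}
For a $G$-module $Z$, put $\cJ(Z)=Z^G\cap E^{(q-1)}Z$, so that $J(S)=\cJ(V^{\otimes S})$. We say $Z$ is \textit{of Steinberg type} if it is a direct summand of $\St\otimes Z'$ for a finite dimensional $G$-module $Z'$.
\end{defn}

Modules of Steinberg type are closed under finite direct sums and under tensoring with finite dimensional modules.

\begin{lemma}\label{lem:J}
Let $Z$ and $Z'$ be $G$-modules.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $G$-map $Z\to Z'$ sends $\cJ(Z)$ into $\cJ(Z')$, and $\cJ(Z)\otimes (Z')^G\subset\cJ(Z\otimes Z')$.
\item If all weights of $Z$ are less than $2q-2$, then $\cJ(Z)=0$.
\item If $Z$ is of Steinberg type, then $\cJ(Z)=Z^G$.
\item For each finite set $S$ there is a decomposition $V^{\otimes S}=X\oplus Y$ of $G$-modules in which all weights of $X$ are at most $q-2$ and $Y$ is of Steinberg type.
\end{enumerate}
\end{lemma}

\begin{proof}
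(a) The first claim is clear. The second holds since $E^{(q-1)}(z\otimes c)=E^{(q-1)}z\otimes c$ for invariant $c$.

(b) An element of $\cJ(Z)$ has weight $0$, so it is the image of a vector of weight $-(2q-2)$. The weights of $Z$ are symmetric about $0$, so that vector is zero.

(c) The $E^{(j)}$ with $0\le j<q$ span a Hopf algebra $\cU$. As an algebra it is $k[t_0,\ldots,t_{r-1}]/(t_i^p)$ with $t_i=E^{(p^i)}$, so it is local, with socle spanned by $E^{(q-1)}$. In $\St$ we have $E^{(j)}y^{q-1}=\binom{q-1}{j}x^jy^{q-1-j}$, and these binomial coefficients are nonzero in $k$. Thus $\St$ is free over $\cU$. The same then holds for $\St\otimes Z'$ and for its summands. Finally $Z^G$ lies in the $\cU$-socle of $Z$, which is $E^{(q-1)}Z$ when $Z$ is free.

(d) Induct on $|S|$, starting from $X=k$ and $Y=0$. It suffices to decompose $Z=X\otimes V$, whose weights are at most $q-1$. Suppose $q-1$ occurs. Choose $z\in Z$ of that weight and $\phi\in Z^*$ of the opposite weight with $\phi(z)=1$. The universal property of Weyl modules \cite[II.2.13]{Jan}, applied to $z$ and to $\phi$, gives maps $\St\to Z\to\St^*$ with nonzero composite. The composite is an isomorphism, so $\St$ splits off. Repeat until the weight $q-1$ no longer occurs.
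\end{proof}

By (a), $J$ is an ideal of $C$. By (b), it vanishes in degrees less than $2q-2$. In particular $A=k\oplus J$ is a tca with $A_+=J$.

\begin{remark}
For $q=3$ the algebra is very explicit. Here $V\otimes V=k\oplus\St$, so $X=k$ whenever $|S|$ is even. By (b) and (c), the space $C([2m])/J([2m])$ is one dimensional. It is spanned by the image of $\omega^m$, so it is the sign representation. Hence $J([2m])$ is the kernel of the functional $\omega_{a_1b_1}\cdots\omega_{a_mb_m}\mapsto\sgn(a_1,b_1,\ldots,a_m,b_m)$. This functional respects the three-term Pl\"ucker relation because $3=0$ in $k$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:threshold},~\ref{thm:main}, and~\ref{thm:gl}}\label{s:proofs}

We first show that projection onto the summand of Steinberg type can be carried out by multiplying by an element of $J$ and relabelling.

\begin{lemma}\label{lem:project}
Let $R$ be a finite set, and write $V^{\otimes R}=X\oplus Y$ as in Lemma~\ref{lem:J}(d). Let $R'=\{s'\mid s\in R\}$ and $R''=\{s''\mid s\in R\}$ be two further copies of $R$.
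\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|I|<q$, then $J(R\sqcup I)\subset Y\otimes V^{\otimes I}$.
\item There is $u\in J(R'\sqcup R'')$ such that, for every vector space $Z$ and every $H\in Y\otimes Z$,
\begin{equation}\label{eq:project}
\prod_{s\in R}\bigl(1-(s''\;s)\bigr)\,(uH)=\Bigl(\prod_{s\in R}\omega_{s''s}\Bigr)H^{R\to R'}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The weights of $X\otimes V^{\otimes I}$ are at most $(q-2)+(q-1)<2q-2$. By Lemma~\ref{lem:J}(a,b), the projection of $J(R\sqcup I)$ to this summand is zero.

(b) The contractions $\epsilon_{s''s}$ identify $V^{\otimes R'}\otimes V^{\otimes R''}$ with $\Hom(V^{\otimes R},V^{\otimes R'})$ as $G$-modules. Let $u$ correspond to the projection onto $Y$ along $X$, followed by the relabelling $R\to R'$. Then $u$ is an invariant lying in a submodule isomorphic to $Y\otimes V^{\otimes R''}$, so $u\in J(R'\sqcup R'')$ by Lemma~\ref{lem:J}(a,c). By construction, applying all the $\epsilon_{s''s}$ to $uH$ gives $H^{R\to R'}$. Now use \eqref{eq:contract} once for each $s\in R$.
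\end{proof}

The next proposition is the heart of the proof. We would like to apply \eqref{eq:project} to an element $F$ of $J\gen{d}$, but its labels may carry marks, and the marks sit at different labels in different terms. We use the right side of \eqref{eq:plucker} to move them onto auxiliary labels. Each mark moved in this way adds one label to the set $I$ of Lemma~\ref{lem:project}(a), which accounts for the bound $d<q$.

\begin{proposition}\label{prop:absorb}
Let $d<q$, and let $F\in J\gen{d}$ have degree $n$. Then $\omega^{2n}F\in JF$.
\end{proposition}

\begin{proof}
Let $S$ be the set of labels of $F$, and choose new labels $a_s,b_s$ for each $s\in S$. For a tensor $H$ with $s$ among its labels, put
\[
\pi_sH=\omega_{sb_s}H^{s\to a_s}-\omega_{sa_s}H^{s\to b_s},
\qquad
\kappa_sH=\omega_{a_sb_s}H-\pi_sH.
\]
Each of these operators is a linear map applied to the tensor factor $s$ alone, so operators with different $s$ commute. By \eqref{eq:plucker}, on a term whose factor $s$ lies in $V$, the operator $\pi_s$ is multiplication by $\omega_{a_sb_s}$ and $\kappa_s$ is zero. Expanding $\prod_s(\kappa_s+\pi_s)$ gives
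\begin{equation}\label{eq:expand}
\omega^nF=\sum_{D\subset S}H_D,
\qquad
H_D=\prod_{s\in D}\kappa_s\prod_{s\in S\setminus D}\pi_s\,F\ \in\ CF.
\end{equation}

Fix $D$, put $R=S\setminus D$, and write $V^{\otimes R}=X\oplus Y$ as above. We claim that $H_D\in Y\otimes Z$, where $Z$ is the tensor product of the factors $V\oplus k^d$ at the labels outside $R$. Write $F=\sum_\iota\delta_\iota F_\iota$ with $F_\iota\in J(S\setminus\im\iota)$. The term $\delta_\iota F_\iota$ contributes zero to $H_D$ unless $D\subset\im\iota$. Assume this inclusion holds, and put $I=\im\iota\setminus D$. Then $|I|\le d$ and $S\setminus\im\iota=R\setminus I$. The operators act on this term as follows.
\begin{itemize}
\item For $s\in D$, the operator $\kappa_s$ replaces the mark at $s$ by a tensor on the labels $s,a_s,b_s$, none of which is in $R$.
\item For $s\in R\setminus I$, the operator $\pi_s$ multiplies by $\omega_{a_sb_s}$.
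\item For $s\in I$, the operator $\pi_s$ moves the mark to one of $a_s,b_s$ and multiplies by $\pm\omega_{sc_s}$, where $c_s$ is the other one. The two choices are summed.
\end{itemize}
So the contribution of $\delta_\iota F_\iota$ is a sum of tensors, each the product of a tensor on labels outside $R$ with an element
\[
F_\iota\prod_{s\in I}\omega_{sc_s}\ \in\ J\bigl(R\sqcup\{c_s\mid s\in I\}\bigr).
\]
Since $|I|<q$, the claim follows from Lemma~\ref{lem:project}(a).

We may therefore apply \eqref{eq:project} to $H_D$. The left side is a linear combination of relabellings of $uH_D$, so it lies in $JF$. The right side is a relabelling of $\omega^{|R|}H_D$. Hence $\omega^nH_D\in JF$ for every $D$, and \eqref{eq:expand} gives $\omega^{2n}F\in JF$.
\end{proof}

This absorption property fails as soon as $q$ labels are held fixed.

\begin{proposition}\label{prop:fail}
There is an element $w$ of the $C$-module $\Sigma^qJ$ such that $\omega^mw\notin Jw$ for all $m\geq0$.
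\end{proposition}

\begin{proof}
The module $V^{\otimes(q-1)}$ has the weight $q-1$, so its summand $Y$ is nonzero. The element $u$ of Lemma~\ref{lem:project}(b) is then a nonzero element of $J$ of degree $2q-2$. Rename $q$ of its labels $*_1,\ldots,*_q$. We obtain a nonzero $w\in(\Sigma^qJ)(R)$ with $|R|=q-2\geq1$.

Let $S=R\sqcup T$ with $|T|=2m$. The space $(Jw)(S)$ is spanned by the elements $\sigma(cw)$, with $c\in J(T)$ and $\sigma$ a permutation of $S$. For fixed $\sigma$, sending $c$ to the map $v\mapsto\sigma(c\otimes v)$ is a $G$-map $V^{\otimes T}\to\Hom(V^{\otimes R},V^{\otimes S})$. By Lemma~\ref{lem:J}(a), every element of $(Jw)(S)$ thus has the form $(\psi\otimes1)w$ with
\[
\psi\in\cJ\bigl(\Hom(V^{\otimes R},V^{\otimes S})\bigr).
\]
Here $1$ is the identity on the factors $*_1,\ldots,*_q$.

For $s\in R$ and $v\in V^{\otimes R}$ we have $\epsilon_{bs}(\omega_{ab}v)=-v^{s\to a}$. As $R$ is nonempty, the map $v\mapsto\omega^mv$ from $V^{\otimes R}$ to $V^{\otimes S}$ therefore has a $G$-equivariant left inverse $\rho$. Suppose that $\omega^mw=(\psi\otimes1)w$ with $\psi$ as above. Then $w=(\rho\psi\otimes1)w$, and $\rho\psi\in\cJ(\End(V^{\otimes R}))$. The weights of $\End(V^{\otimes R})$ are at most $2q-4$, so $\rho\psi=0$ by Lemma~\ref{lem:J}(b). This contradicts $w\ne0$.
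\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose first that $d<q$. The quotient $A\gen{d}/J\gen{d}$ is concentrated in degree $d$, so it is enough to show that every $A$-submodule $L$ of $J\gen{d}$ is finitely generated. By Proposition~\ref{prop:C}, the $C$-module $L'=CL$ is generated by finitely many elements $F_i$, and these lie in $J\gen{d}$. By Proposition~\ref{prop:absorb}, there is an $N$ with $\omega^NF_i\in JL'$ for all $i$. Every element of $C$ of degree at least $2N$ is a sum of multiples of relabellings of $\omega^N$. Hence $L'/JL'$ vanishes in large degrees. Now $JL'=JL=A_+L$, so $L/A_+L$ embeds in $L'/JL'$. Thus $L$ is finitely generated over $A$.

Next take $d=q$, and consider the map of $C$-modules
\[
\mu\colon J\gen{q}\longrightarrow\Sigma^qJ,
\qquad
\delta_\iota f\longmapsto\omega_{*_1\iota(1)}\cdots\omega_{*_q\iota(q)}\,f.
\]
Let $w$ be as in Proposition~\ref{prop:fail}. Apply \eqref{eq:plucker} once at each of the labels $*_1,\ldots,*_q$. This writes $\omega^qw$ as a signed sum of elements $\omega_{*_1c_1}\cdots\omega_{*_qc_q}w'$, where $w'\in J$ is a relabelling of $w$ involving none of the $*_l$. So the image of $\mu$ contains the $C$-module $M=C(\omega^qw)$. Since $\omega^mw\in M$ for all $m\geq q$, the image of $M$ in $Cw/Jw$ is nonzero in infinitely many degrees. The ideal $A_+=J$ kills $Cw/Jw$, so $M$ is not finitely generated over $A$. Therefore the image of $\mu$ is not a noetherian $A$-module, and neither is $J\gen{q}$ or $A\gen{q}$.

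Finally, for $d>q$, the exact faithful functor $(-)\gen{d-q}$ turns a strictly ascending chain in $A\gen{q}$ into one in $A\gen{d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:threshold}, the module $A=A\gen{0}$ is noetherian and the cyclic module $A\gen{q}$ is not. Finitely many elements generate the ideal $A_+$, and by induction on the degree they generate the algebra $A$.

We have $P(S)=k$ for all $S$. The tca $A\otimes P^{\otimes q}$ is $\mathbf{N}^q$-graded by the degrees in the $q$ copies of $P$. Its piece of degree $(0,\ldots,0)$ is $A$, and its piece of degree $(1,\ldots,1)$ is $A\gen{q}$. The ideal generated by an $A$-submodule $L\subset A\gen{q}$ meets the latter piece in $L$. So $A\otimes P^{\otimes q}$ is not weakly noetherian. Take $B=A\otimes P^{\otimes m}$, where $m<q$ is largest such that this tca is weakly noetherian.
\end{proof}

It remains to pass to $\GL$-algebras. We realize $A$, up to a sign twist, as the multilinear part of a subalgebra of $\lw(W\otimes V)$. In characteristic two, this exterior algebra and its quadratic invariants also appear in the closing remark of \cite{Gan24}.

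For a polynomial representation $\bM$ of $\GL$, let $\Phi(\bM)([n])$ be its weight space of weight $(1^n)$, with its action of $\fS_n$. The Schur functor $\Phi$ is exact and compatible with tensor products, so it sends $\GL$-algebras and their modules to tca's and their modules. We need two further standard facts \cite[Chapter~6]{Gre}.
\begin{enumerate}[label=(\roman*)]
\item If $L$ is an $\fS_n$-stable subspace of $\Phi(\bM)([n])$, then the $\GL$-subrepresentation generated by $L$ meets $\Phi(\bM)([n])$ in $L$.
\item The simple representation of highest weight $\lambda$ survives $\Phi$ if $\lambda_i-\lambda_{i+1}<p$ for all $i$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
Put $\bB=\lw(W\otimes V)$, which carries commuting actions of $\GL$ and $G$. The invariant ring $\bB^G$ lies in even degrees, so it is commutative. The subspace $\bJ=\cJ(\bB)$ is a $\GL$-stable ideal of $\bB^G$, by Lemma~\ref{lem:J}(a). Let $\bA=k\oplus\bJ$.

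We have $\Phi(\bB)([n])=V^{\otimes n}\otimes\sgn$, so $\Phi(\bA)$ is the twist of $A$ by the sign representations. This twist is a monoidal equivalence. It identifies $A$-modules with $\Phi(\bA)$-modules and sends $A\gen{d}$ to $\Phi(\bA)\gen{d}=\Phi(\bA\otimes W^{\otimes d})$. Thus Theorem~\ref{thm:threshold} applies to $\Phi(\bA)$.

The weight space of $\bB$ of weight $\lambda$ is $\bigotimes_i\lw^{\lambda_i}V$. It is zero if some $\lambda_i>2$. If every $\lambda_i$ is $0$ or $2$, then $G$ acts trivially on it, so it meets $\bJ$ in zero. Consequently every simple subquotient of $\bJ$ has highest weight $(2^a,1^b)$ with $b\geq1$. By (ii), no nonzero subquotient of $\bJ$ is killed by $\Phi$. Proper $\GL$-stable ideals of $\bA$ are homogeneous, hence contained in $\bJ$. A strictly ascending chain of them would therefore give a strictly ascending chain of ideals of $\Phi(\bA)$, and there is no such chain. In particular the ideal $\bJ$ is finitely generated, and so is the $\GL$-algebra $\bA$.

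Now let $\bM=\bA\otimes W^{\otimes q}$. Given a $\Phi(\bA)$-submodule $L$ of $\Phi(\bM)$, let $\bL_0\subset\bM$ be the $\GL$-subrepresentation that it generates, and put $\bL=\bA\bL_0$. By (i) we have $\Phi(\bL_0)=L$, and so $\Phi(\bL)=\Phi(\bA)L=L$. An infinite strictly ascending chain of submodules of $\Phi(\bM)=\Phi(\bA)\gen{q}$ thus lifts to one in $\bM$.
\end{proof}

\end{document}
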